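\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}

\title[Bowditch boundaries that are Martin boundaries]{The Bowditch boundary as a Martin boundary and the growth of parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bowditch boundary of a relatively hyperbolic group is the Martin boundary of an invariant random walk if and only if the parabolic subgroups have subexponential growth. In that case we construct a reversible nearest-neighbour walk on the cusped graph whose $r$-Martin boundary is the Bowditch boundary for every $r$ up to and including the inverse of the spectral radius. Its harmonic measure is a conformal density for the Green metric. For arbitrary parabolic subgroups, the Martin boundary of every invariant nearest-neighbour walk on the cusped graph covers the Bowditch boundary, injectively over conical points.
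\end{abstract}

\maketitle

\section*{Introduction}

The free product $H*\Z$ is hyperbolic relative to $H$. If $H=\Z^2$, the Martin boundary of a finitely supported walk on this group has a circle over each parabolic point of the Bowditch boundary \cite{DGGP}. Nandi \cite{Nan} showed that these circles collapse to points for a suitable walk on the cusped graph. If $H$ is Grigorchuk's group \cite{Gri} or a lamplighter group, the Bowditch boundary is not doubling and his construction does not apply. We shall see that an invariant walk with the desired boundary exists in the first case and not in the second.

For a general relatively hyperbolic group $\Gamma$, the problem posed in \cite{Nan} has two parts:
\begin{enumerate}
\item[(I)] find a random walk, on a hyperbolic space with a geometrically finite action of $\Gamma$, whose Martin boundary is the Bowditch boundary;
\item[(II)] arrange that its harmonic measure is a quasiconformal density for a hyperbolic metric.
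\end{enumerate}
The main theorem of \cite{Nan} concerns the cusped graph $X$, and Ahlfors-regular conformal densities for metrics in the class $\mathcal D(X)$ of quasiruled metrics quasiisometric to the graph metric. It says that (I) and (II) can be achieved together in this form exactly when the parabolic subgroups are virtually nilpotent. Here we find the exact range of each requirement separately.

\subsection*{Main results}
Throughout, $\Gamma$ is a finitely generated non-elementary group, hyperbolic relative to infinite subgroups $H_1,\dots,H_l$ with $l\ge1$. Its cusped graph is $X$ and its Bowditch boundary is $\partial X$. The results fall into two parts.

\textbf{Part 1:} The first theorem settles (I) for invariant walks.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item There is a $\Gamma$-invariant reversible nearest-neighbour walk $(X,P,m)$, charging every edge, with $m(\Gamma\backslash X)<\infty$ and spectral radius $\rho(P)<1$, which has the following property. For every $0<r\le 1/\rho(P)$, the identity of $X$ extends to a homeomorphism from the $r$-Martin compactification onto $X\cup\partial X$, and every boundary point is minimal.
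\item There is a symmetric probability measure $\mu$ on $\Gamma$ whose Martin compactification is $\Gamma\cup\partial X$.
\item Some irreducible transient $\Gamma$-invariant Markov chain on a countable $\Gamma$-set has Martin boundary, or minimal Martin boundary, equivariantly homeomorphic to $\partial X$.
\item There is a $\Gamma$-quasi-invariant probability measure on $\partial X$ with continuous positive Radon--Nikodym derivatives.
\item Every $H_i$ has subexponential growth.
\end{enumerate}
When these conditions hold, the walk in (1) can be taken so that its harmonic measure is non-atomic and, suitably normalized, is a $\Gamma$-conformal density of dimension one for the Green metric.
\end{thm}

There is no condition on the rate of subexponential growth in (5), and no symmetry or moment condition in (3). The closed range of $r$ in (1) goes beyond \cite{Nan} even for nilpotent subgroups; the range there is $1\le r<1/\rho(P)$. We also find the best possible tails in (2). Here $d$ is a word metric on $\Gamma$ and $o$ is the identity.

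\begin{thm}\label{tails}
Suppose that the $H_i$ have subexponential growth. For any non-decreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(t)/t\to0$, the measure in Theorem \ref{main}(2) can be chosen with $\sum_g\mu(g)e^{\omega(d(o,g))}<\infty$. No irreducible measure with Martin compactification $\Gamma\cup\partial X$ has an exponential moment.
\end{thm}

\textbf{Part 2:} Without a growth hypothesis, the identification can fail only over parabolic points.

\begin{thm}\label{cover}
Let the $H_i$ be arbitrary, and let $P$ be any irreducible $\Gamma$-invariant nearest-neighbour walk on $X$. Then $P$ is transient, and the identity of $X$ extends continuously to an equivariant surjection $\varphi:\partial_MX\to\partial X$ of the Martin boundary. Moreover:
\begin{enumerate}
\item the fibre over a conical point is a single minimal point;
\item if the walk returns to $\Gamma$ almost surely, then its hitting measure on $\partial X$ is non-atomic and realizes the Poisson boundary;
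\item the fibre over a parabolic point whose stabilizer has exponential growth contains at least two minimal points.
\end{enumerate}
\end{thm}

In contrast with (I), requirement (II) cannot be met outside the class treated in \cite{Nan}, even if Ahlfors-regularity and the walk itself are dropped.

\begin{prop}\label{nil}
Let $(Y,\rho)$ be either $X$ with a metric in $\mathcal D(X)$, or a hyperbolic metric space with an isometric action of $\Gamma$ such that $\partial Y$ is equivariantly homeomorphic to $\partial X$. If $\partial Y$ carries a $\Gamma$-quasiconformal density, then every $H_i$ is virtually nilpotent.
\end{prop}

Together with \cite{Nan}, this gives three levels. The Bowditch boundary is always a Poisson boundary. It is a Martin boundary exactly for subexponential growth. It is a Martin boundary with harmonic measure conformal for a hyperbolic metric exactly for polynomial growth.

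\subsection*{Short survey}
Ancona \cite{Anc} identified the Martin boundary of a finite range walk on a hyperbolic group with the Gromov boundary. The Green metric is due to Blach\`ere--Brofferio \cite{BB}, and its hyperbolicity was studied by Blach\`ere--Ha\"issinsky--Mathieu \cite{BHM}. Gou\"ezel \cite{Gou} extended Ancona's theorem to superexponential tails, and showed that it can fail for exponential tails.

Gekhtman--Gerasimov--Potyagailo--Yang \cite{GGPY} proved that the Martin boundary of a measure on $\Gamma$ with superexponential moment covers $\partial X$, injectively over conical points. For finitely supported measures and virtually abelian $H_i$, the other fibres are described in \cite{DGGP}, and their dependence on $r$ in \cite{DG}. The measures on $\Gamma$ induced by our walks have no exponential moment, so these results do not apply to them. Our Proposition \ref{ancona} is modelled on \cite[Theorem 1.2]{GGPY} and starts from the same estimate for the length of a conditioned path. It allows arbitrary tails along the $H_i$, and its proof is a first moment argument. First return kernels to parabolic subgroups, and their exponential decay, are used in \cite{DGGP}.

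The idea of walking on the cusped graph, with steps that spread as the depth changes, is Nandi's. His estimates rest on volume doubling in the $H_i$. We spread only at a sparse set of depths, chosen by an induction reminiscent of Kaimanovich--Vershik \cite{KV}, and we control ratios of Green functions in place of their size.

The necessity of subexponential growth is close in spirit to the existence of non-constant positive harmonic functions on groups of exponential growth (Amir--Kozma \cite{AK}, Polymerakis \cite{Pol}). It is also close to the characterization of subexponential growth by asymptotically invariant $\ell^1$-functions, due to Kim--Matte Bon--de la Salle--Triestino \cite{KMST}. Proposition \ref{nil} rests on the familiar exponential distortion of parabolic groups; compare Dahmani--Yaman \cite{DY}.

\subsection*{Structure of the paper}
In \S\ref{prelim} we collect the geometry and potential theory that we need. The walk is constructed in \S\ref{construction}, and its Martin boundary is identified in \S\ref{martin}. In \S\ref{conformal} we study conformal densities and prove Theorems \ref{main} and \ref{cover} and Proposition \ref{nil}. Theorem \ref{tails} is proved in \S\ref{moments}. The letter $C$ denotes a positive constant that may change from line to line.

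\section{Preliminaries}\label{prelim}

\subsection{The cusped graph}
Fix a finite symmetric generating set $S\not\ni o$ of $\Gamma$ such that $S\cap H_i$ generates $H_i$. Let $d$ be its word metric, and let $U(z,t)\subset\Gamma$ be the closed $d$-ball. For $h\in H_i$, we write $|h|$ for the word length with respect to $S\cap H_i$.

To each coset $Q=gH_i$ attach a \emph{horoball} $B=Q\times\N_0$, identifying its \emph{base} $Q\times\{0\}$ with $Q\subset\Gamma$. The set $Q\times\N$ is the \emph{open horoball}. The second coordinate of a vertex $x$ is its \emph{depth} $n(x)$. The graph $X$ has the edges of the Cayley graph and, in each horoball, the edges
\[
(x,n)\sim(y,n)\ \text{ if } n\ge1,\ |x\inv y|\le2^n,\qquad (x,n)\sim(y,n+1)\ \text{ if } |x\inv y|\le 2^{n+1}.
\]
Let $\rho_X$ be the graph metric and $(\cdot|\cdot)$ its Gromov product. Put $Q(x)=\{x\}$ for $x\in\Gamma$. For $x\notin\Gamma$, let $Q(x)$ be the base of the horoball containing $x$.

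This is the Groves--Manning graph \cite{GM}, with loops and with extra edges joining vertices at distance two. The variant in \cite{Nan}, with parameter $a=2$, measures $x\inv y$ in the metric $d$. It contains our graph and is quasiisometric to it by the identity, so our walk is nearest-neighbour there too.

We use the following standard facts \cite{Bow,GM}. The graph $X$ is proper and hyperbolic. The group $\Gamma$ is non-amenable and acts minimally on the infinite compact set $\partial X$. Each horoball $B$ has a centre $\xi_B\in\partial X$, the limit of its vertical rays. The centres are the parabolic points, and all other points of $\partial X$ are conical. The stabilizer of $\xi_B$ is the stabilizer of $B$, and it acts properly discontinuously on $\partial X\setminus\{\xi_B\}$.

Two points of a horoball are joined by a uniform quasigeodesic of $X$ which goes vertically deeper, makes at most three horizontal steps, and comes back vertically \cite[Lemmas 3.10 and 3.26]{GM}. So by the Morse lemma there is $D$ with the following property. If $x,y$ lie in a horoball $B$ and $w$ is a vertex of a geodesic $[x,y]$ of $X$, then
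\begin{equation}\label{star}
\rho_X(w,B)\le D,\qquad \min\{\rho_X(w,x),\rho_X(w,y)\}\le n(w)+D.
\end{equation}

\subsection{Relative paths}
A \emph{relative path} is a sequence in $\Gamma$ whose consecutive terms are at $d$-distance at most one or lie in the base of a common horoball.

\begin{lem}\label{chain}
There is $\alpha>0$, and for each $k$ there is $c_k>0$, such that every relative path $x_0,\dots,x_n$ and every $z\in\Gamma$ with $(x_0|x_n)_z\le k$ satisfy
\[\sum_{j=0}^n e^{-\alpha d(z,x_j)}\ge c_k.\]
\end{lem}

\begin{proof}
For $x,y\in\Gamma$, let $\langle x,y\rangle$ be the least value of $d(z,v)$ over the points $v\in\Gamma$ lying on a geodesic of $X$ from $x$ to $y$. A vertex of depth at most $t$ on such a geodesic is within $t+D$ of a point of $\Gamma$ on the same geodesic. To see this, apply \eqref{star} to the excursion containing the vertex. Also, bounded $\rho_X$-distance between points of $\Gamma$ implies bounded $d$-distance.

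These two remarks show that $\langle x_0,x_n\rangle$ is bounded in terms of $k$. Combined with thinness of triangles and \eqref{star}, they give a constant $D_1$ such that
\[
\langle x,y\rangle\ge\min\{\langle x,u\rangle,\langle u,y\rangle\}-D_1\quad(x,y,u\in\Gamma),\qquad
\langle x_{j-1},x_j\rangle\ge\min\{d(z,x_{j-1}),d(z,x_j)\}-D_1 .
\]
(The first inequality is an analogue of \cite[Theorem 3.26]{Os}.)

Choose $\alpha$ with $e^{2\alpha D_1}\le2$, and put $\ell(x,y)=e^{-\alpha\langle x,y\rangle}$. Along a chain of at most three steps, the value of $\ell$ at the endpoints is at most twice its largest value on a step. Following Frink \cite{Fr}, we show by induction on $n\ge1$ that
\[\ell(x_0,x_n)\le2\Sigma,\qquad\text{where }\Sigma=\sum_{j=1}^n\ell(x_{j-1},x_j).\]
Split the path into an initial part, a single step and a final part, so that each outer part is empty or contributes at most $\Sigma/2$. By induction, $\ell$ is at most $\Sigma$ across each non-empty piece, and the claim follows. Finally, $\Sigma\le 2e^{\alpha D_1}\sum_je^{-\alpha d(z,x_j)}$. The case $n=0$ is immediate.
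\end{proof}

We say that $z\in\Gamma$ is \emph{$k$-between} $x,y\in X$ if no open horoball contains both $x$ and $y$, and $(w|w')_z\le k$ for all $w\in Q(x)$ and $w'\in Q(y)$.

\begin{lem}\label{between}
Let $\xi\in\partial X$.
\begin{enumerate}
\item A horoball accumulates only at its centre. If $y\to\xi$ outside any open horoball centred at $\xi$, then $Q(y)\to\xi$ uniformly.
\item If $A\subset X$ does not accumulate at $\xi$, there are $k$ and a finite set $F$ such that $o$ is $k$-between $w$ and $y$ for all $w\in A\setminus F$ and all $y$ in some neighbourhood of $\xi$.
\item If $\xi$ is conical, there are $k$ and $z_n\in\Gamma$ with $z_n\to\xi$ and the following property. For each $x\in X$ and all large $n$, the point $z_n$ is $k$-between $x$ and every $y$ sufficiently close to $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x_n,y_n$ lie in a common horoball for each $n$, and that both sequences leave every finite set. Then
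\begin{equation}\label{same}
(x_n|y_n)_o\to\infty.
\end{equation}
Otherwise some vertex of $[x_n,y_n]$ stays near $o$ along a subsequence. By \eqref{star}, so does $x_n$ or $y_n$, a contradiction.

This proves the first assertion of (1). In the second, each open horoball is eventually avoided by $y$. A finite set meets only finitely many horoballs, so $Q(y)$ leaves every finite set, and \eqref{same} applies.

If (2) fails, there are $w_n\in A$ leaving every finite set and $y_n\to\xi$ such that one of two things happens along a subsequence. Either $w_n,y_n$ share a horoball, or some $v_n\in Q(w_n)$ and $v_n'\in Q(y_n)$ satisfy $(v_n|v_n')_o\to\infty$. In both cases \eqref{same} gives $(w_n|y_n)_o\to\infty$. Thus $w_n\to\xi$, a contradiction.

For (3), a geodesic ray from $o$ to $\xi$ does not end inside a horoball, so it meets $\Gamma$ in a sequence $z_n\to\xi$. By (1), $(w|z_n)_o$ is bounded over all $n$ and all $w\in Q(x)$. Hence $(o|w)_{z_n}\to\infty$ uniformly in $w\in Q(x)$. For fixed $n$ and $y$ close to $\xi$, (1) also shows that $(o|w')_{z_n}$ is bounded by an absolute constant for $w'\in Q(y)$, and that $x$ and $y$ share no open horoball. Hyperbolicity now bounds $(w|w')_{z_n}$ by an absolute constant.
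\end{proof}

Let $B=H\times\N_0$ be the horoball over $H=H_i$. For $y\in\Gamma$, let $\pi(y)$ be a $\rho_X$-nearest point of $B$ to $y$. It lies in $H$.

\begin{lem}\label{proj}
There is a constant $C$ for which the following hold.
\begin{enumerate}
\item The point $\pi(y)$ is $C$-between $o$ and $y$. Moreover, $|\pi(y)|\to\infty$ as $y\to\xi_B$.
\item If $d(u,v)\le1$, or if $u,v$ lie in the base of a horoball other than $B$, then $|\pi(u)\inv\pi(v)|\le C$. In particular $|h|\le Cd(o,h)$ for $h\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{star}, $B$ is quasiconvex. We use two standard properties of nearest point projections to quasiconvex sets in a hyperbolic space.

First, $(x|y)_{\pi(y)}\le C$ for all $x\in B$. Taking $x=o$, and then letting $x\to\xi_B$, gives (1).

Second, if $t=\rho_X(\pi(u),\pi(v))$ is large, then $[u,v]$ passes within $C$ of the midpoint of $[\pi(u),\pi(v)]$. By \eqref{star}, that midpoint lies in $B$ at depth at least $t/2-D-1$. But in (2), the geodesic $[u,v]$ has length at most one or stays within $D$ of another horoball. So it goes no deeper than $D$ into $B$, and $t$ is bounded.
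\end{proof}

\subsection{Green functions and the Martin boundary}
By a \emph{kernel} we mean an irreducible $\Gamma$-invariant function $W:X\times X\to[0,\infty)$ that vanishes when $\rho_X(x,y)>1$. The weight of a path is the product of $W$ over its steps. The Green function $G(x,y)$ is the total weight of the paths from $x$ to $y$.

Let $\mu_W(g)$ be the total weight of the paths of positive length from $o$ to $g\in\Gamma$ with no interior vertex in $\Gamma$. Then $G(o,g)=\sum_n\mu_W^{*n}(g)$, and the trajectories of $\mu_W$ are relative paths. We call $W$ \emph{admissible} if convolution by $\mu_W$ has norm less than one on $\ell^2(\Gamma)$. Then $G$ is finite, and $G(\cdot,o)\in\ell^2(\Gamma)$.

We always have
\begin{equation}\label{super}
G(x,z)G(z,y)\le G(z,z)G(x,y).
\end{equation}
By invariance and irreducibility, there is also $\lambda\in(0,1)$ such that, for $u,v\in\Gamma$ and $x\in X$,
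\begin{equation}\label{harnack}
G(x,v)\ge\lambda^{d(u,v)}G(x,u),\qquad G(v,x)\ge\lambda^{d(u,v)}G(u,x).
\end{equation}

We recall the Martin theory from \cite[\S24]{Woe}. Put $K(x,y)=G(x,y)/G(o,y)$. The Martin boundary $\partial_MX$ consists of the pointwise limits $u=\lim K(\cdot,y_n)$ along sequences leaving every finite set. Since $X$ is locally finite, each such $u$ is positive and satisfies $Wu=u$. The \emph{$u$-chain} has transition probabilities $W(x,y)u(y)/u(x)$. It is transient, and it converges almost surely to a minimal point of $\partial_MX$. If it starts at $o$, the law of its limit is the measure representing $u$ as an integral of minimal functions.

For a random walk $P$, the \emph{$r$-Martin boundary} is the Martin boundary of $rP$. For any irreducible transient Markov chain, the harmonic measures $\nu_x$ are carried by the minimal Martin boundary and satisfy $d\nu_x/d\nu_o=K(x,\cdot)$.

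\section{A random walk on the cusped graph}\label{construction}

In this section every $H_i$ has subexponential growth, and is therefore amenable.

\subsection{A family of walks}
Let $A_S$ be the adjacency operator of the Cayley graph. By Kesten's theorem \cite{Kes}, $\|A_S\|<|S|$ on $\ell^2(\Gamma)$. So we can fix $b\in(0,1)$ so close to $1$ that
\[
\theta:=R\,\frac{\|A_S\|+l\,b^{-1/2}}{|S|+l}<1,\qquad\text{where } R:=\frac{1+2b}{b+2\sqrt b}>1 .
\]
For each $i$, take symmetric probability measures $\kappa_n=\kappa_n^{(i)}$, $n\ge0$, on $H_i$, where $\kappa_n$ has support $\{|h|\le2^{n+1}\}$. They will be specified in \S\ref{choice}. Give each Cayley edge conductance $1$. In a horoball over a coset of $H_i$, give
\begin{itemize}
\item the edge $(x,n)\sim(y,n+1)$ conductance $b^n\kappa_n(x\inv y)$;
\item the edge $(x,n)\sim(y,n)$ conductance $b^n\kappa_{n-1}(x\inv y)$.
\end{itemize}
Let $m(x)$ be the total conductance at $x$, and let $P$ be the associated reversible walk. It is $\Gamma$-invariant and charges every edge. We have $m=|S|+l$ on $\Gamma$ and $m=b^{n-1}(1+2b)$ at depth $n\ge1$. Hence $m(\Gamma\backslash X)<\infty$.

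Put $p=b/(1+2b)$. From depth $n\ge1$, the walk goes to depths $n-1$, $n$, $n+1$ with probabilities $p/b$, $p$, $p$. The corresponding increments in $H_i$ have laws $\kappa_{n-1}$, $\kappa_{n-1}$, $\kappa_n$. In particular, the walk returns to $\Gamma$ almost surely.

Fix $0<r\le R$ and put $W=rP$. Fix $H=H_i$, with horoball $B=H\times\N_0$. For $x,y\in B$, let $W_B(x,y)$ be the total weight of the paths of positive length from $x$ to $y$ with no interior vertex in $B$. Then $W_B=W$ unless both points have depth zero, in which case we write $W_B(h,h')=q(h\inv h')$. The Green function of $W_B$ is the restriction of $G$ to $B$.

\subsection{The spectral radius}

\begin{lem}\label{norm}
For every choice of the $\kappa_n$ and every $0<r\le R$:
\begin{enumerate}
\item $\|\mu_W\|\le\theta$, so that $W$ is admissible, and $\rho(P)=1/R$;
\item $\sum_{h\in H}G(o,h)\le(1-\theta)\inv$;
\item $q(h)\le(1-\theta)\inv e^{-\eps_0|h|}$, where $\eps_0>0$ depends neither on $r$ nor on the $\kappa_n$.
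\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $f(x)=b^{-n(x)/2}$ satisfies $RPf=f$ off $\Gamma$. So the paths from a vertex of depth one to their first visit to $\Gamma$ have total weight at most $b^{-1/2}$. Thus $\mu_W$ equals $r/(|S|+l)$ times the sum of $1_S$ and $l$ measures of mass at most $b^{-1/2}$. This gives $\|\mu_W\|\le\theta$. In particular $G$ is finite for $r=R$, so $\rho(P)\le1/R$.

Conversely, $\rho(P)$ is the norm of $P$ on $\ell^2(X,m)$. Test it on the functions $1_F(h)\phi(n)$ on $B$, where $\phi$ is finitely supported in $\N$ and $F$ runs through a F{\o}lner sequence of $H$. This bounds $\rho(P)$ below by the norm of the depth chain restricted to $\N$. That norm is $p+2p/\sqrt b=1/R$.

(2) The restriction of $G$ to $H\times H$ is a convolution operator with non-negative kernel and norm at most $(1-\theta)\inv$. Testing on F{\o}lner sets shows that its total mass is at most its norm.

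(3) Observe a path counted by $q(h)$ at its visits to $\Gamma$. Each step is a Cayley edge or an excursion into a horoball other than $B$. By Lemma \ref{proj}(2), there are at least $|h|/C$ steps. Since $\mu_W^{*n}(h)\le\theta^n$, we get $q(h)\le\theta^{|h|/C}/(1-\theta)$.
\end{proof}

\subsection{Exponential moments at bounded depth}
For $N\ge1$, let $G^N(x,y)$ be the total weight of the paths from $x$ to $y$ that avoid $H\times\{n>N\}$. For $\eta\ge0$ and $0\le n,n'\le N$, put
\[
M_\eta(n,n')=\sum_{h\in H}W_B\big((o,n),(h,n')\big)e^{\eta|h|},\qquad g_\eta=\sum_{t\ge0}M_\eta^t .
\]
Word length is subadditive, so
\begin{equation}\label{tilt}
\sum_{h\in H}G^N\big((o,n),(h,n')\big)e^{\eta|h|}\le g_\eta(n,n'),\quad\text{with equality for }\eta=0.
\end{equation}
Put $c=\min\{p,(|S|+l)\inv\}$. Then $rc\le1$, and $M_0(n,n')\ge rc$ whenever $|n-n'|=1$. For a measure $\kappa$ on $H$, write
\[\psi(\kappa,\eta)=\sum_h\kappa(h)(e^{\eta|h|}-1).\]
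The next lemma is a perturbation estimate of Khas'minskii type.

\begin{lem}\label{gauge}
We have $g_0(n,n)\le c^{-2n}(1-\theta)\inv$. If
\[
\beta:=\frac R{rc}\Big(\psi(q,\eta)\,g_0(0,0)+\sum_{n<N}\psi(\kappa_n,\eta)\big(g_0(n,n)+g_0(n+1,n+1)\big)\Big)<1,
\]
then $g_\eta\le(1-\beta)\inv g_0$ entrywise.
\end{lem}

\begin{proof}
The matrix $g_0$ increases with $r$, so for the first claim we may take $r=R$. Going from $0$ to $n$ and back gives $g_0(0,0)\ge c^{2n}g_0(n,n)$. Now use Lemma \ref{norm}(2).

The matrix $V=M_\eta-M_0$ is non-negative and tridiagonal. By the description of the walk, its row sums $v_n$ satisfy $(rc)\inv\sum_nv_ng_0(n,n)\le\beta$. For $|n-n'|\le1$ we have $g_0(n',\cdot)\le(rc)\inv g_0(n,\cdot)$. Using this and the analogue of \eqref{super} for $g_0$, we obtain
\[
(g_0Vg_0)(n_1,n_2)\le\frac1{rc}\sum_nv_n\,g_0(n_1,n)g_0(n,n_2)\le\beta\,g_0(n_1,n_2).
\]
Hence $g_\eta=\sum_{t\ge0}g_0(Vg_0)^t\le\sum_{t\ge0}\beta^tg_0$.
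\end{proof}

\subsection{Choice of the measures}\label{choice}
By subexponential growth, $Z(\eps)=\sum_{h\in H}e^{-\eps|h|}$ is finite for every $\eps>0$. For an integer $L\ge1$, let $\sigma_{\eps,L}$ be the probability measure proportional to $e^{-\eps|h|}1_{\{|h|\le L\}}$. Write $\sigma f(x)=\sum_h\sigma(h)f(xh)$. Although $\sigma_{\eps,L}$ has finite support, it makes superharmonic functions almost invariant in a multiplicative sense.

\begin{lem}[Smoothing]\label{smooth}
Let $\sigma=\sigma_{\eps,L}$, and suppose that $\gamma L\ge Z(\eps)/\eps$. If $f:H\to[0,\infty)$ satisfies $f\ge\gamma\,\sigma f$, then
\[\sigma f(xh)\le e^{2\eps|h|}\,\sigma f(x)\qquad\text{for all }x,h\in H.\]
\end{lem}

\begin{proof}
Let $Z\le Z(\eps)$ be the normalizing constant of $\sigma$, and let $s\in S\cap H$. If $|h|\le L$, then $\sigma(s\inv h)\le e^\eps\sigma(h)$. If $|h|>L+1$, then $\sigma(s\inv h)=0$. If $|h|=L+1$, then $\sigma(s\inv h)\le Z\inv e^{-\eps L}$. In this last case, cutting a geodesic word for $h$ in each of $L$ places gives $(\sigma*\sigma)(h)\ge LZ^{-2}e^{-\eps(L+1)}$. So for all $h$,
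\[
\sigma(s\inv h)\le e^\eps\Big(\sigma(h)+\frac{Z(\eps)}L(\sigma*\sigma)(h)\Big).
\]
Multiply by $f(xh)$ and sum over $h$. Since $\sigma(\sigma f)\le\gamma\inv\sigma f$, we get $\sigma f(xs)\le e^\eps(1+\eps)\sigma f(x)$. Now iterate along a geodesic word.
\end{proof}

We now choose numbers $\eps_j\downarrow0$ and depths $0=N_0<N_1<N_2<\cdots$, separately for each $H=H_i$. For $j\ge1$ we put
\[\kappa_{N_j}=\sigma_{\eps_j,\,2^{N_j+1}}.\]
For every other $n$ we put
\[\kappa_n=(1-\tau_n)\delta_o+\tau_n\mathrm{Unif}\{|h|\le2^{n+1}\},\qquad \tau_n=\exp(-2^{n+1}-n^2).\]
By convexity, these other measures satisfy
\begin{equation}\label{tiny}
\psi(\kappa_n,\eta)\le\eta\,e^{-n^2}\qquad(0\le\eta\le1).
\end{equation}
Suppose that the choices with index less than $j$ have been made. First take $0<\eps_j<\frac12\min\{1,\eps_{j-1}\}$ so small that
\begin{equation}\label{epsj}
\eps_j+\sum_{h\in H}e^{-\eps_0|h|}\big(e^{2\eps_j|h|}-1\big)+\sum_{1\le j'<j}c^{-2N_{j'}}\psi(\kappa_{N_{j'}},2\eps_j)\le\frac1j .
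\end{equation}
This is possible by dominated convergence. Then take any $N_j>N_{j-1}$ with
\begin{equation}\label{Nj}
2^{N_j+1}\ge jZ(\eps_j)/\eps_j.
\end{equation}
This completes the definition of $P$. It does not depend on $r$.

For $h\in H$ and $y\in X$, define
\[
\Phi_j(h,y)=rp\sum_{h'\in H}\kappa_{N_j}(h\inv h')\,G\big((h',N_j+1),y\big).
\]
Cut a path at its first step to depth $N_j+1$ in $B$. For $x\notin H\times\{n>N_j\}$ and every $y\in X$, this gives
\begin{equation}\label{cut}
G(x,y)=G^{N_j}(x,y)+\sum_{h\in H}G^{N_j}\big(x,(h,N_j)\big)\Phi_j(h,y).
\end{equation}

\begin{cor}\label{key}
Fix $0<r\le R$. There are numbers $t_j\to0$ such that, for all large $j$,
\begin{align}
\sum_hG^{N_j}\big(o,(h,n)\big)e^{2\eps_j|h|}&\le(1+t_j)\sum_hG^{N_j}\big(o,(h,n)\big)<\infty&&(n\le N_j),\label{prefix}\\
e^{-2\eps_j|h|}\le\frac{\Phi_j(h,y)}{\Phi_j(o,y)}&\le e^{2\eps_j|h|}&&(h\in H,\ y\in X).\label{flat}
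\end{align}
\end{cor}

\begin{proof}
Apply Lemma \ref{gauge} with $N=N_j$ and $\eta=2\eps_j$. Note that $\kappa_{N_j}$ does not occur in $\beta$. By Lemma \ref{norm}(3), \eqref{tiny} and \eqref{epsj}, we have $\beta\le C/(rj)$ with $C$ independent of $j$. Together with \eqref{tilt}, this proves \eqref{prefix}.

Next put $f(h)=G((h,N_j+1),y)$. The horizontal steps at depth $N_j+1$ give $f\ge rp\,\kappa_{N_j}f$. By \eqref{Nj}, Lemma \ref{smooth} applies as soon as $j\ge1/(rp)$. It gives \eqref{flat}.
\end{proof}

\section{The Bowditch boundary as a Martin boundary}\label{martin}

In \S\ref{anc} and \S\ref{covering}, the groups $H_i$ are arbitrary and $W$ is any admissible kernel.

\subsection{An Ancona inequality}\label{anc}

\begin{prop}\label{ancona}
For all $k$ and $\eps>0$ there is $T$ with the following property. If $z$ is $k$-between $x$ and $y$, then the paths from $x$ to $y$ avoiding $U(z,T)$ have total weight at most $\eps G(x,y)$. Consequently, for such triples,
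\begin{equation}\label{ancineq}
G(x,y)\le C_k\,G(x,z)G(z,y).
\end{equation}
\end{prop}

\begin{proof}
Every path from $x$ to $y$ meets $\Gamma$. Its first and last points in $\Gamma$ lie in $Q(x)$ and $Q(y)$, and the part between them is unconstrained. So we may assume that $x,y\in\Gamma$ and $(x|y)_z\le k$, and work with trajectories of $\mu_W$.

Let $\mathbb P_{x,y}$ be the probability measure on trajectories $(x_j)$ from $x$ to $y$ that is proportional to the weight. Put $\theta_W=\|\mu_W\|$. For $u,v\in U(z,t)$, inequality \eqref{harnack} gives $G(u,v)\ge\lambda^{2t}$, and therefore
\[
\mathbb P_{u,v}[\text{length}\ge n]\le\lambda^{-2t}\theta_W^n/(1-\theta_W).
\]
So the mean length under $\mathbb P_{u,v}$ is at most $C(t+1)$.

Let $\mathcal N_t$ be the number of indices $j$ with $x_j\in U(z,t)$. Condition on the first point $u$ and the last point $v$ of the trajectory in that ball. The part between them has law $\mathbb P_{u,v}$. Hence
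\[\mathbb E_{x,y}\,\mathcal N_t\le C(t+1),\]
with $C$ independent of $x,y,z$.

If the trajectory avoids $U(z,T)$, then Lemma \ref{chain} gives $c_k\le\sum_{t>T}e^{-\alpha t}\mathcal N_t$, the sum being over integers. By Markov's inequality, this event has probability at most
\[Cc_k\inv\sum_{t>T}(t+1)e^{-\alpha t},\]
which tends to zero as $T\to\infty$. This proves the first assertion.

Taking $\eps=1/2$, we get $G(x,y)\le2\sum_{v\in U(z,T)}G(x,v)G(v,y)$. Now \eqref{ancineq} follows from \eqref{harnack}.
\end{proof}

\subsection{The covering map and conical points}\label{covering}

\begin{prop}\label{map}
The identity of $X$ extends continuously to an equivariant surjection $\varphi:\partial_MX\to\partial X$. Every $u\in\varphi\inv(\xi)$ is an integral of minimal functions in $\varphi\inv(\xi)$. If $\xi$ is conical, then $\varphi\inv(\xi)$ is a single minimal point.
\end{prop}

\begin{proof}
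Suppose that $y_n\to\xi\in\partial X$ and $K(\cdot,y_n)\to u$. Let $A\subset X$ be a set that does not accumulate at $\xi$. By Lemma \ref{between}(2) and \eqref{ancineq},
\begin{equation}\label{away}
u(w)\le C\,G(w,o)\qquad(w\in A),
\end{equation}
after enlarging $C$ to handle finitely many points.

Let $F\subset X$ be finite. Let $a(w)$ be the weight of the paths from $o$ that end at their first visit to $A\setminus F$, this visit being at $w$. The probability that the $u$-chain from $o$ visits $A\setminus F$ is
\[\sum_wa(w)u(w)\le C\sum_wa(w)G(w,o).\]
The last sum is the total weight of the loops at $o$ that visit $A\setminus F$. It tends to zero as $F$ exhausts $X$, because $G(o,o)<\infty$. The $u$-chain is transient, so it almost surely visits $A$ only finitely often. Letting $A$ run through the complements of a countable basis of neighbourhoods of $\xi$, we see that the $u$-chain converges to $\xi$ almost surely.

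Thus $u$ determines $\xi$, and we set $\varphi(u)=\xi$. By compactness, every sequence in $X$ that converges to $u$ in the Martin compactification converges to $\varphi(u)$ in $X\cup\partial X$. Since $X$ is dense in both compactifications, $\varphi$ is a continuous equivariant surjection. The limit of the $u$-chain in $\partial_MX$ lies in $\varphi\inv(\xi)$ almost surely. This proves the second assertion, and shows that each fibre contains a minimal point.

Let $\xi$ be conical, and take $z_n$ from Lemma \ref{between}(3). Fix $x$, and apply \eqref{super} and \eqref{ancineq} to the triples $(x,z_n,y)$ and $(o,z_n,y)$. Letting $y\to\xi$, we find that for all large $n$ and all $u\in\varphi\inv(\xi)$,
\[C\inv K(x,z_n)\le u(x)\le CK(x,z_n),\]
with $C$ independent of $x$. So every function in the fibre is dominated by a multiple of a minimal one in the fibre. As both take the value $1$ at $o$, they are equal.
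\end{proof}

\subsection{Parabolic points}
We return to the walk of \S\ref{construction}, with $W=rP$ and $0<r\le R$. Let $B$ be the horoball over $H=H_i$, and put $\xi=\xi_B$. We first show that paths ending near $\xi$ go deep into $B$.

\begin{lem}\label{deep}
For every sufficiently large $j$, we have $G^{N_j}(o,y)/G(o,y)\to0$ as $y\to\xi$ in $X$.
\end{lem}

\begin{proof}
Put $N=N_j$. We treat three cases.

\textbf{Case 1:} $y=(h,n)\in B$. The ratio vanishes for $n>N$. So we may fix $n\le N$ and let $|h|\to\infty$. By \eqref{prefix},
\[G^N(o,y)\le Ce^{-2\eps_j|h|}.\]
Now keep a single term of \eqref{cut} at scale $j+1$. By invariance and \eqref{flat},
\[
G(o,y)\ge G^{N_{j+1}}\big(o,(o,N_{j+1})\big)\,\Phi_{j+1}\big(h\inv,(o,n)\big)\ge C\inv e^{-2\eps_{j+1}|h|}.
\]
Here the constants do not depend on $h$. Since $\eps_{j+1}<\eps_j$, the ratio tends to zero.

\textbf{Case 2:} $y\in\Gamma$. Put $z=\pi(y)$. By Lemma \ref{proj}(1), $z$ is $C$-between $o$ and $y$, and $z\to\xi$. Given $\eps>0$, Proposition \ref{ancona} provides $T$ such that
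\[
G^N(o,y)\le\eps G(o,y)+\sum_{v\in U(z,T)}G^N(o,v)G(v,y)\le\eps G(o,y)+C_T\,G^N(o,z)G(z,y).
\]
In the second step we joined $v$ to $z$ by Cayley edges, which is allowed for $G^N$. By \eqref{super},
\[
\frac{G^N(o,y)}{G(o,y)}\le\eps+C_TG(o,o)\frac{G^N(o,z)}{G(o,z)}.
\]
The last ratio tends to zero by Case 1, and $\eps$ is arbitrary.

\textbf{Case 3:} $y$ lies in an open horoball not contained in $B$. Cut each path at its last visit to $\Gamma$. This expresses $G^N(o,y)$ and $G(o,y)$ as combinations of $G^N(o,w)$ and $G(o,w)$ over $w\in Q(y)$, with the same non-negative coefficients. By Lemma \ref{between}(1), $Q(y)\to\xi$ uniformly. So Case 2 applies.
\end{proof}

\begin{thm}\label{identify}
For every $0<r\le R$, the Martin compactification of $rP$ is $X\cup\partial X$, and all its boundary points are minimal. Moreover, $K(h,\xi)=1$ for all $h\in H$.
\end{thm}

\begin{proof}
By Proposition \ref{map} and equivariance, it suffices to show that $\varphi\inv(\xi)$ is a single point. Fix $x\in X$ and a path from $o$ to $x$, of weight $1/C_x>0$. For large $j$, this path goes no deeper than $N_j$. Hence
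\begin{equation}\label{dominate}
G^{N_j}(x,\cdot)\le C_x\,G^{N_j}(o,\cdot).
\end{equation}
Put
\[
\Lambda_j(x)=\sum_hG^{N_j}\big(x,(h,N_j)\big),\qquad u_j(x)=\frac{\Lambda_j(x)}{\Lambda_j(o)}\le C_x,\qquad I_j(y)=\Lambda_j(o)\Phi_j(o,y).
\]
Combining \eqref{cut}, \eqref{flat}, \eqref{dominate} and \eqref{prefix}, we get for every $y\in X$
\begin{align*}
\big|G(x,y)-G^{N_j}(x,y)-u_j(x)I_j(y)\big|
&\le\Phi_j(o,y)\sum_hG^{N_j}\big(x,(h,N_j)\big)\big(e^{2\eps_j|h|}-1\big)\\
&\le C_x\,t_j\,I_j(y).
\end{align*}
The same estimate holds for $x=o$, with $u_j(o)=C_o=1$.

Let $u=\lim K(\cdot,y_n)$, where $y_n\to\xi$. Divide both estimates by $G(o,y_n)$ and let $n\to\infty$, with $j$ fixed. The terms involving $G^{N_j}$ tend to zero, by Lemma \ref{deep} and \eqref{dominate}. The estimate at $o$ shows that every limit point of $I_j(y_n)/G(o,y_n)$ lies between $(1+t_j)\inv$ and $(1-t_j)\inv$. The estimate at $x$ then gives
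\[
|u(x)-u_j(x)|\le\frac{2C_xt_j}{1-t_j}.
\]
Therefore $u(x)=\lim_ju_j(x)$, which does not depend on the sequence $(y_n)$. Finally, $u_j=1$ on $H$ by invariance.
\end{proof}

\begin{cor}\label{group}
The first return law $\mu=\mu_P$ is a symmetric probability measure on $\Gamma$ with Martin compactification $\Gamma\cup\partial X$.
\end{cor}

\begin{proof}
It is a probability measure because the walk returns to $\Gamma$. It is symmetric because $P$ is reversible and $m$ is constant on $\Gamma$. Its Green function is the restriction of $G$, so its Martin kernel extends continuously to $\Gamma\cup\partial X$. We must show that distinct points $\zeta,\zeta'\in\partial X$ give distinct functions on $\Gamma$.

By \eqref{away} and $G(\cdot,o)\in\ell^2(\Gamma)$, we have $K(g,\zeta')\to0$ as $g\to\zeta$ in $\Gamma$. On the other hand, $K(g,\zeta)$ is bounded below along some sequence $g\to\zeta$. For conical $\zeta$, inequality \eqref{ancineq} gives $K(z_n,\zeta)\ge1/(CG(o,z_n))$, and $G$ is bounded on $\Gamma\times\Gamma$. For parabolic $\zeta$, Theorem \ref{identify} and equivariance show that $K(\cdot,\zeta)$ is a positive constant on the corresponding coset.
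\end{proof}

\section{The harmonic measure as a conformal density}\label{conformal}

Recall that a \emph{$\Gamma$-quasiconformal density} of dimension $\alpha>0$ is an equivariant family of non-zero finite measures $\nu_x$ on the boundary such that $d\nu_x/d\nu_{x'}(\xi)$ is within a constant factor of $e^{-\alpha\beta_\xi(x,x')}$. Here $\beta$ is the Busemann function of the metric. The density is \emph{conformal} if the factor is one.

\subsection{The Green metric}\label{green}
Take the walk of \S\ref{construction}, with $r=1$. Let $F(x,y)=G(x,y)/G(y,y)$ be the probability of reaching $y$ from $x$, and put
\[
\rho_G(x,y)=-\tfrac12\log\big(F(x,y)F(y,x)\big).
\]
By \eqref{super} and transience, $\rho_G$ is a $\Gamma$-invariant metric on $X$. On $\Gamma$ it is the Green metric of $\mu$ in the sense of \cite{BB}. Reversibility gives
\[
e^{-\rho_G(x,y)}=\frac{a(x)\,G(x,y)}{\sqrt{m(y)G(y,y)}},\qquad\text{where } a(x)=\sqrt{m(x)/G(x,x)}.
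\]
By Theorem \ref{identify}, the limit $\beta_\xi(x,x')=\lim_{y\to\xi}(\rho_G(x,y)-\rho_G(x',y))$ exists for every $\xi\in\partial X$ and is continuous in $\xi$. Moreover,
\[
e^{-\beta_\xi(x,x')}=\frac{a(x)K(x,\xi)}{a(x')K(x',\xi)}=\frac{d\,(a(x)\nu_x)}{d\,(a(x')\nu_{x'})}(\xi).
\]
The function $a$ is constant on $\Gamma$-orbits. So $\{a(x)\nu_x\}_{x\in X}$ is a $\Gamma$-conformal density of dimension one for $\rho_G$.

\subsection{Continuous cocycles and growth}
In the next two statements, $H$ is an infinite finitely generated group acting on a compact metrizable space $Z$. We assume that $H$ fixes a point $\xi$ and acts properly discontinuously on $Z\setminus\{\xi\}$. Thus, for compact $E\subset Z\setminus\{\xi\}$ and any $z\in Z$,
\begin{equation}\label{proper}
\#\{h: hz\in E\}\le\#\{h:hE\cap E\neq\emptyset\}<\infty.
\end{equation}

\begin{lem}\label{cocycle}
Let $\mathsf c:H\times Z\to\R$ be continuous, with $\mathsf c(hh',z)=\mathsf c(h,h'z)+\mathsf c(h',z)$. Then $\chi=\mathsf c(\cdot,\xi)$ is a homomorphism, and for every $\eps>0$ there is $C_\eps$ such that
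\[|\mathsf c(h,z)-\chi(h)|\le\eps|h|+C_\eps\qquad(h\in H,\ z\in Z).\]
\end{lem}

\begin{proof}
The first claim holds because $\xi$ is fixed. Let $E$ be the set of $z$ such that $|\mathsf c(s,z)-\chi(s)|\ge\eps$ for some generator $s$. It is compact and misses $\xi$. For a geodesic word $h=s_n\cdots s_1$,
\[\mathsf c(h,z)-\chi(h)=\sum_{j=1}^n\big(\mathsf c(s_j,s_{j-1}\cdots s_1z)-\chi(s_j)\big).\]
The terms are uniformly bounded. The elements $s_{j-1}\cdots s_1$ are distinct, so by \eqref{proper} only boundedly many terms have absolute value at least $\eps$.
\end{proof}

\begin{prop}\label{growth}
Suppose that $Z$ carries an $H$-quasi-invariant probability measure $\nu\neq\delta_\xi$ with continuous positive Radon--Nikodym derivatives. Then $H$ has subexponential growth.
\end{prop}

\begin{proof}
Replace $Z$ by the support of $\nu$. It still contains $\xi$, because every other orbit accumulates at $\xi$. Write $\nu(hA)=\int_Ae^{\mathsf c(h,z)}\,d\nu(z)$, with $\mathsf c$ continuous. The cocycle identity holds almost everywhere, and hence everywhere.

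Since $\int e^{\mathsf c(h,\cdot)}d\nu=1$, Lemma \ref{cocycle} gives $|\chi(h)|\le\eps|h|+C_\eps$. Applying this to the powers of $h$ and letting $\eps\to0$ shows that $\chi=0$.

Choose a compact set $E\subset Z\setminus\{\xi\}$ with $\nu(E)>0$. By Lemma \ref{cocycle} and \eqref{proper},
\[
e^{-C_\eps}\nu(E)\sum_{h\in H}e^{-\eps|h|}\le\sum_{h\in H}\nu(hE)<\infty .
\]
This holds for every $\eps>0$, so the growth of $H$ is subexponential.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{cover}}]
Replacing $P$ by $(I+P)/2$ doubles the Green function, and changes neither the Martin kernels nor the harmonic measures. So we may assume that $\mu=\mu_P$ charges $o$. Write $\check\mu(g)=\mu(g\inv)$. Then $\check\mu*\mu$ is symmetric, has mass at most one, and has support generating $\Gamma$. By Kesten's theorem, $\|\mu\|^2=\|\check\mu*\mu\|<1$. Thus $P$ is admissible, and Proposition \ref{map} gives $\varphi$ and (1).

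In (2), $\mu$ is a probability measure, and the hitting measure $\nu=\varphi_*\nu_o$ satisfies $\nu=\sum_g\mu(g)g_*\nu$. If $\nu$ had atoms, those of maximal mass would form a finite $\Gamma$-invariant set, which is impossible. So the countable set of parabolic points is $\nu$-null. By (1), $\varphi$ is then an isomorphism of measure spaces.

For (3), suppose that the fibre over a parabolic point contains only one minimal point $\zeta$. By Proposition \ref{map}, the fibre is $\{\zeta\}$. The stabilizer $H$ of $\varphi(\zeta)$ fixes $\zeta$. It acts properly discontinuously on $\partial_MX\setminus\{\zeta\}$, as one sees by applying $\varphi$. The harmonic measure is $\Gamma$-quasi-invariant, with continuous positive derivatives $K(g,\cdot)$. It is not $\delta_\zeta$, since $\Gamma$ does not fix $\zeta$. By Proposition \ref{growth}, $H$ has subexponential growth.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
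Assume (5). Then Lemma \ref{norm}(1) and Theorem \ref{identify} give (1), and Corollary \ref{group} gives (2). The last assertion of the theorem follows from Theorem \ref{cover}(2) and \S\ref{green}.

Each of (1) and (2) implies (3). Assume (3), and let $x_0$ be the base point of the chain. The harmonic measure $\nu_{x_0}$ is carried by the minimal Martin boundary, and $g_*\nu_{x_0}=\nu_{gx_0}$ has density $K(gx_0,\cdot)$ with respect to it. This density is continuous, and it is positive by irreducibility. Transporting $\nu_{x_0}$ to $\partial X$ gives (4).

Finally, a $\Gamma$-quasi-invariant measure on $\partial X$ is not a point mass. So (4) implies (5), by Proposition \ref{growth} applied to each $H_i$.
\end{proof}

\begin{rem}
Equivariance cannot be omitted from (3). The free group $F_2*\Z$ is hyperbolic relative to $F_2$. Its Bowditch boundary and the Martin boundary of its simple random walk are both Cantor sets.
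\end{rem}

\subsection{Hyperbolic metrics}

\begin{proof}[\textbf{Proof of Proposition \ref{nil}}]
Let $H=H_i$, and let $\xi$ be its fixed point. Choose $y_0\in Y$, with $y_0=o$ if $Y=X$, and put $f(h)=\rho(y_0,hy_0)$. We claim that
\begin{equation}\label{log}
f(h)\le C\log(2+|h|).
\end{equation}
For a metric in $\mathcal D(X)$, this follows from the same bound for $\rho_X$.

In the other case, $h\mapsto\beta_\xi(hy_0,y_0)$ is a quasimorphism on $H$. If it were unbounded, it would grow linearly along the powers of some $h$. That element would be loxodromic, with two fixed points in $\partial Y$ \cite[Chapter 6]{DSU}. This contradicts proper discontinuity on the complement of $\xi$. So the quasimorphism is bounded. Now let $y\to\xi$ in the four point inequality
\[
f(hh')+\rho(hy_0,y)\le\max\{f(h)+\rho(hh'y_0,y),\ f(h')+\rho(y_0,y)\}+C.
\]
We obtain $f(hh')\le\max\{f(h),f(h')\}+C$. Repeated bisection of a geodesic word gives \eqref{log}.

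Let $\nu$ be a quasiconformal density of dimension $\alpha$. By quasi-invariance, some compact set $E$ missing $\xi$ has $\nu_{y_0}(E)>0$. Since $|\beta_\zeta(x,x')|\le\rho(x,x')$ for every $\zeta$,
\[\nu_{y_0}(hE)=\nu_{h\inv y_0}(E)\ge C\inv e^{-\alpha f(h)}\nu_{y_0}(E).\]
The left side is summable over $H$, by \eqref{proper}. So \eqref{log} shows that $H$ has polynomial growth. By Gromov's theorem \cite{Gro}, it is virtually nilpotent.
\end{proof}

\section{Tails of the induced walk}\label{moments}

\begin{proof}[\textbf{Proof of Theorem \ref{tails}}]
\textbf{Step 1:} \emph{Existence.} Take $r=1$, and let $\mu$ be as in Corollary \ref{group}. It is supported on $S\cup\bigcup_iH_i$, and $\mu(h)\le G(o,h)$. Since $d(o,h)\le|h|$, it suffices to arrange that
\[\sum_{h\in H}G(o,h)e^{\omega(|h|)}<\infty\]
for each $H=H_i$. We use the freedom to enlarge $N_j$ in \eqref{Nj}.

On $\ell^2(X,m)$, the Green operator has norm at most $(1-1/R)\inv$. Restrict it to $H\times\{n\}$ and test on F{\o}lner sets. This gives $g_0(n,n)\le C$, for all $n\le N$ and all choices in the construction. Since $M_0$ is substochastic, $g_0(n,0)\le g_0(0,0)\le C$. Reversibility then gives $g_0(0,n)\le Cb^n$.

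Apply Lemma \ref{gauge} with $N=N_{j+1}$ and $\eta\le1$. By Lemma \ref{norm}(3), \eqref{tiny} and the bound $\sigma_{\eps,L}(h)\le e^{-\eps|h|}$,
\[
\beta\le C\Big(\eta+\sum_{j'=0}^j\sum_{h\in H}e^{-\eps_{j'}|h|}\big(e^{\eta|h|}-1\big)\Big).
\]
So $\beta\le1/2$ for some $\eta=\eta_j>0$ depending only on $\eps_0,\dots,\eps_j$. In particular, $\eta_j$ does not depend on $N_j$ or on any later choice.

Let $G_j(h)$ be the weight of the paths from $o$ to $h\in H$ whose greatest depth in $B$ lies in $[N_j,N_{j+1})$. Cutting them at their first visit to depth $N_j$ in $B$, and using \eqref{tilt}, gives
\[
\sum_hG_j(h)e^{\eta_j|h|}\le g_{\eta_j}(0,N_j)\,g_{\eta_j}(N_j,0)\le Cb^{N_j}.
\]
The number $A_j=\sup_{t\ge0}e^{\omega(t)-\eta_jt}$ is finite, and it is known before $N_j$ is chosen. For $j\ge1$, require in addition to \eqref{Nj} that $A_jb^{N_j}\le2^{-j}$. Then
\[\sum_hG(o,h)e^{\omega(|h|)}\le C\sum_{j\ge0}A_jb^{N_j}<\infty.\]

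\textbf{Step 2:} \emph{Sharpness.} Let $\mu$ be any irreducible probability measure with Martin compactification $\Gamma\cup\partial X$, and let $G$ be its Green function. Let $H=H_1$, with fixed point $\xi$. Apply Lemma \ref{cocycle} to $Z=H\cup\{\xi\}$ and $\mathsf c(h,z)=\log K(h\inv,z)$. At $z=o$ it gives
\[
\Big|\log\frac{G(o,h)}{G(o,o)}-\chi(h)\Big|\le\eps|h|+C_\eps .
\]
Since $G(o,h)\le G(o,o)$, passing to powers shows that $\chi\le0$. Hence $\chi=0$, and $G(o,h)\ge C_\eps\inv e^{-\eps|h|}$ for every $\eps>0$, with a new constant $C_\eps$.

Suppose that $\mu$ has an exponential moment. Then so does $\mu'=(\delta_o+\mu)/2$, and $\|\mu'\|<1$ as in the proof of Theorem \ref{cover}. So there are $A,\gamma>0$ such that
\[\mu'^{*n}(g)\le\min\{\|\mu'\|^n,\ A^ne^{-\gamma d(o,g)}\}.\]
Summing over $n$, we find that $G(o,g)$ decays exponentially in $d(o,g)$. Since $H$ is infinite and $|h|\le Cd(o,h)$ by Lemma \ref{proj}(2), this contradicts the lower bound above.
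\end{proof}

\end{document}
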